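# Cyclicity of the Hopf-cyclic module from its degeneracy relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khalkhali and Rangipour attached a cyclic module to every Hopf algebra with a modular pair in involution. The difficult axiom is $\tau_n^{n+1}=\mathrm{id}$. We observe that the degeneracies, which insert $1$, extend to operators that insert an arbitrary element and obey essentially the same relations. The difficult axiom then follows in one line. The proof needs neither formulas for the intermediate powers of $\tau_n$ nor an auxiliary paracyclic module. We also give a short proof of their computation for cocommutative Hopf algebras.

## 1. The theorem

Let $H$ be a Hopf algebra over a commutative ring $k$, with counit $\epsilon$, antipode $S$ and coproduct $\Delta h=h'\otimes h''$ (summation understood). Let $\delta:H\to k$ be a character and let $\sigma\in H$ be grouplike, with $\delta(\sigma)=1$. Put
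$$J(h)=\sigma S(h')\,\delta(h'').$$
This map is denoted $\widetilde S_\sigma$ in [KR1]. The pair $(\delta,\sigma)$ is *in involution* if $J^2=\mathrm{id}$.

Let $C_n=H^{\otimes n}$, with $C_0=k$, and give it the usual Hochschild operators:

- The face $d_0$ applies $\epsilon$ to the first factor, and $d_n$ applies $\delta$ to the last.
- For $0<i<n$, the face $d_i$ multiplies factors $i$ and $i+1$.
- For $0\le i\le n$, the degeneracy $s_i$ inserts $1$ after the first $i$ factors.

The simplicial identities hold because $H$ is a unital associative algebra and $\epsilon,\delta$ are characters. Define $\tau_0=\mathrm{id}$ and
$$\tau_n(h_1\otimes\cdots\otimes h_n)=\delta(h_n'')\,\sigma S(h_1'\cdots h_n')\otimes h_1''\otimes\cdots\otimes h_{n-1}''.$$
In particular $\tau_1=J$. To say that $C$ is a *cyclic module* means that, on each $C_n$,
$$\tau d_i=d_{i+1}\tau\quad(0\le i<n),\qquad d_0\tau=d_n\quad(n\ge1),\tag{F}$$
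$$\tau s_i=s_{i+1}\tau\quad(0\le i<n),\qquad \tau^2s_n=s_0\tau,\tag{D}$$
and $\tau^{n+1}=\mathrm{id}$.

The following contains both directions of the main theorem of [KR1], Theorem 2.1 there.

**Theorem 1.** *Relations (F) and (D) always hold, and*
$$\tau_n^{\,n+1}=(J^2)^{\otimes n}\qquad(n\ge0).$$
*Hence $C$ is a cyclic module if and only if $(\delta,\sigma)$ is in involution.*

No flatness or finiteness is assumed.

## 2. Earlier proofs and what is new

I know of three earlier approaches.

**Iteration.** Khalkhali–Rangipour [KR1] and, independently, Taillefer [T] compute the successive powers $\tau^2,\tau^3,\dots,\tau^{n+1}$. This follows Connes and Moscovici [CM], who treated the dual construction. Taillefer allows two characters and writes out the induction, whose step uses up to nine Sweedler components of an element. Bartulović [B] computes the powers in braided categories.

**Comparison with a rotation.** Crainic [C, Proposition 4.4 of the arXiv version] realizes the Connes–Moscovici module, for trivial grouplike, as a quotient of a paracocyclic module on $H^{\otimes(n+1)}$ whose cyclic operator is a twisted rotation. His argument can be dualized to the present setting. Similarly, [KR2, §3.1] and [HKRS] realize $C$ as the coinvariants of a larger paracyclic module.

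These are the simplest earlier proofs I know. They construct a second module, show that its operators descend or restrict, and identify the resulting operators with the given ones. They also need a further fact about $J^2$: either that it is a (co)algebra map, or a reformulation of $J^2=\mathrm{id}$ as an anti-Yetter–Drinfeld condition.

**General frameworks.** Hopf-cyclic structures also arise from cyclic operads [M] and from distributive laws [BS, KKS].

Thus the statement of Theorem 1, including the power formula, is known. What is new, to my knowledge, is the following proof. For $a\in H$ we define operators $s_i^a$, with $s_i^1=s_i$ and $s_0^ax=a\otimes x$, such that
$$\tau s_i^a=s_{i+1}^a\tau\quad(0\le i<n),\qquad \tau^2s_n^a=s_0^{J^2(a)}\tau.\tag{D*}$$
Checking (D\*) is the routine check of (D) with one letter carried along, and it gives
$$\tau_{n+1}^{\,n+2}=J^2\otimes\tau_n^{\,n+1}$$
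at once. So the relation on which the earlier proofs spend their effort needs no calculation of its own. No second module is constructed, $J^2$ is never expanded, and no property of $J^2$ is needed.

Two ingredients are borrowed. The map $\theta$ below occurs in [KR1, Proposition 3.2]. Identity (1) is the standard cancellation behind the fundamental theorem of Hopf modules [S], and a form of it is used in [KR2]. We verify everything we need about both.

## 3. Proof of Theorem 1

Besides the Hopf algebra axioms, we use only the standard fact that $S$ is an antihomomorphism of algebras and of coalgebras.

### Notation

Write the diagonal left coaction on $C_n$ as
$$\lambda x=x_{-1}\otimes x_0,\qquad \lambda(h_1\otimes\cdots\otimes h_n)=h_1'\cdots h_n'\otimes(h_1''\otimes\cdots\otimes h_n''),$$
with $\lambda1=1\otimes1$ on $C_0$. Let $d$ denote the last face in any degree. Then
$$\tau=d\theta,\qquad\text{where}\quad\theta x=\sigma S(x_{-1})\otimes x_0.$$

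For $n\ge1$, $x\in C_n$ and $v\in H$, let $xv$ be the result of multiplying the last factor of $x$ on the right by $v$. For $u,v\in H$, the antipode axiom gives
$$\begin{aligned}
\lambda\big(uS(x_{-1})\otimes x_0v\big)&=u'S(x_{-2})x_{-1}v'\otimes u''S(x_{-3})\otimes x_0v''\\
&=u'v'\otimes u''S(x_{-1})\otimes x_0v''.
\end{aligned}\tag{1}$$

For $a\in H$ define $s_i^a:C_n\to C_{n+1}$ by $s_0^ax=a\otimes x$ and
$$s_i^a(h_1\otimes\cdots\otimes h_n)=h_1\otimes\cdots\otimes h_iS(a')\otimes a''\otimes h_{i+1}\otimes\cdots\otimes h_n\qquad(1\le i\le n).$$
Clearly $s_i^1=s_i$. For group elements, $s_i^a$ splits $h_i$ into $(h_ia^{-1},a)$, which leaves the total product unchanged.

### Step 1. The operator $\tau$ raises indices by one

We claim that on $C_n$
$$\theta s_i^a=s_{i+1}^a\theta\quad(0\le i\le n),\qquad\theta d_i=d_{i+1}\theta\quad(0\le i<n).\tag{2}$$

Let $i\ge1$, and let $f$ be the operator $s_i^a$ or $d_i$ in question. Then $\lambda(fx)=x_{-1}\otimes fx_0$. For $s_i^a$ this follows from (1) with $(u,x,v)=(h_i,a,1)$, and for $d_i$ it is multiplicativity of $\Delta$. Hence $\theta f=(\mathrm{id}\otimes f)\theta$, which is (2).

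For $i=0$ we have
$$\theta(a\otimes x)=\sigma S(x_{-1})S(a')\otimes a''\otimes x_0=s_1^a\theta x.$$
Applying $d_1$ gives $d_1\theta(a\otimes x)=\epsilon(a)\theta x=\theta d_0(a\otimes x)$. This proves (2).

Now apply $d$ to (2) with $i<n$. On $C_{n+1}$ we have $ds_{i+1}^a=s_{i+1}^ad$, because $s_{i+1}^a$ does not touch the last factor. We also have the simplicial identity $dd_{i+1}=d_{i+1}d$. Therefore
$$\tau s_i^a=s_{i+1}^a\tau,\qquad\tau d_i=d_{i+1}\tau\qquad(0\le i<n).\tag{3}$$
Moreover $d_0\tau x=\epsilon(x_{-1})\,dx_0=dx$ for $n\ge1$. This proves (F).

### Step 2. The last degeneracy

We claim that for $x\in C_n$
$$\tau^2s_n^ax=J^2(a)\otimes\tau x.\tag{4}$$
For $n=0$ this holds because $\tau_1=J$. Let $n\ge1$ and put $v=S(a')\delta(a'')$, so that $\sigma v=J(a)$. By (2),
$$\tau s_n^ax=d\,s_{n+1}^a\theta x=\sigma S(x_{-1})\otimes x_0v.$$
By (1) with $u=\sigma$, the coaction sends this tensor to $\sigma v'\otimes(\theta x)v''$. So $\tau$ sends it to
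$$\sigma S(\sigma v')\,\delta(v'')\otimes d\theta x=J(\sigma v)\otimes\tau x=J^2(a)\otimes\tau x,$$
where the first equality uses $\delta(\sigma)=1$. This proves (4), and hence (D\*). Since $J^2(1)=J(\sigma)=1$, taking $a=1$ gives (D).

### Step 3. The order of $\tau$

For $a\in H$ and $x\in C_n$, use (3) $n$ times and then (4):
$$\tau^{n+2}(a\otimes x)=\tau^2\tau^ns_0^ax=\tau^2s_n^a\tau^nx=J^2(a)\otimes\tau^{n+1}x.$$
Since $\tau_0=\mathrm{id}$, induction gives $\tau_n^{n+1}=(J^2)^{\otimes n}$.

If $J^2=\mathrm{id}$, then $C$ is therefore cyclic. Conversely, if $C$ is cyclic, then $J^2=\tau_1^2=\mathrm{id}$. ∎

## 4. Supplement: the cocommutative case

The proof of the main theorem is complete. The principal application in [KR1], Theorem 4.1 and Corollary 4.1 there, extends Karoubi's theorem on groups. It also has a short proof.

We recall the standard description of cyclic homology [L, §2.5]. Every cyclic module carries the boundary $b=\sum(-1)^id_i$ and Connes' operator $B$ of degree $+1$. The latter is a universal integer combination of composites of degeneracies and cyclic operators. They satisfy
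$$b^2=B^2=bB+Bb=0.\tag{5}$$
The cyclic homology $HC_*(C)$ is the homology of $T_n=\bigoplus_{p\ge0}C_{n-2p}$ with differential $b+UB$, where $U$ lowers $p$ by one and kills the summand $p=0$.

**Theorem 2.** *If $H$ is cocommutative and $(\delta,\sigma)=(\epsilon,1)$, then the complexes $(T,b+UB)$ and $(T,b)$ are isomorphic. Hence*
$$HC_n(C)\cong\bigoplus_{p\ge0}H_{n-2p}(H;k).$$

Here $H_*(H;k)$ is the homology of the bar complex $(C,b)$, as computed in [KR1, §4]. It is $\operatorname{Tor}^H_*(k,k)$ relative to $k$, which is ordinary Tor when $H$ is flat over $k$.

The proof in [KR1] constructs a cyclic structure on the bar resolution and then uses hyperhomology and a Cartan–Eilenberg resolution. We use an acyclic-models recursion instead. Cortiñas and Weibel [CW, §3], following Ginot, run such a recursion on the bar resolution. Running it directly on tuples of integers makes the resolution unnecessary.

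*Proof.* Write $[n]=\{0,\dots,n\}$. For a group $G$, identify $G^n$ with $G^{n+1}$ modulo left translation by setting $h_i=g_{i-1}^{-1}g_i$. Every map of sets $f:[m]\to[n]$ then acts by
$$(g_0,\dots,g_n)\longmapsto(g_{f(0)},\dots,g_{f(m)}),$$
compatibly with composition and naturally in $G$. The face $d_i$ omits $g_i$, the degeneracy $s_i$ repeats it, and $\tau$ moves $g_n$ to the front.

Among cocommutative coalgebras, $\otimes$ is the categorical product and $H$ is a group object. Apply the preceding construction to the groups $G=\operatorname{Hom}_{\rm coalg}(K,H)$ with $K$ cocommutative. By Yoneda's lemma, every $f:[m]\to[n]$ acts as a map $C_n\to C_m$, and this action extends the cyclic structure.

Call an integer combination of maps $[m]\to[n]$ an *operation* from degree $n$ to degree $m$. For fixed $n$ these form a cyclic abelian group, so $b$ and $B$ are operations and (5) holds for them as operations. Write each map as its tuple of values, and put $c(v_0,\dots,v_m)=(0,v_0,\dots,v_m)$. For every operation $z$ with $m\ge1$,
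$$b\,c(z)=z-c(bz).\tag{6}$$

We construct operations $r_j$ raising degree by $2j$, with $r_{-1}=0$ and $r_0=\mathrm{id}$, such that
$$br_j=r_jb+r_{j-1}B.\tag{7}$$
Use induction on $j\ge1$ and, for fixed $j$, on the source degree $n$. The right side $z$ of (7) is already defined in degree $n$; its first term is zero when $n=0$. By induction and (5),
$$bz=(r_jb+r_{j-1}B)b+(r_{j-1}b+r_{j-2}B)B=0.$$
The target degree of $z$ is $n+2j-1\ge1$. So by (6), setting $r_j=c(z)$ in degree $n$ solves (7).

Now $R=\sum_{j\ge0}U^jr_j$ acts on $T$, and (7) says $bR=R(b+UB)$. On each $T_n$, the map $R$ is a finite triangular matrix with identities on the diagonal. It is therefore an isomorphism. ∎
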